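\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathpazo, enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}\noindent(\theequation)\ \textit{#1}\enspace}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\vect}{\mathbb{V}}
\newcommand{\cats}{\mathbb{L}}
\newcommand{\fus}{\mathbb{F}}
\newcommand{\EF}{\mathrm{E}\mathbb{F}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\bmu}{\boldsymbol{\mu}}
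\newcommand{\one}{\mathbf{1}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tw}{{\widetilde{w}}}
\newcommand{\GL}{\mathrm{GL}_1}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pic}{pic}

\begin{document}
\title{\textbf{Reshetikhin--Turaev theories and strict units}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Freed, Scheimbauer and Teleman enlarged the $3$-category $\fus$ of fusion categories to a symmetric monoidal $3$-category $\EF$ which holds point generators for Reshetikhin--Turaev theories. We give a simpler proof of their theorem. The grading group of $\EF$, a $\bmu_6$-extension of the Witt group, is the group of maps from $H\bZ$ to the spectrum of Witt classes, and $\EF$ is the Thom algebra of the tautological map. One universal coefficient sequence gives both the tensor structure and the universal property. We also show that every framed $1/2/3$-theory extends uniquely to $\EF$, and we determine in what sense the universal functor is unique.
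\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\para{Background.}
A Reshetikhin--Turaev theory \cite{rt} is defined on manifolds of dimensions $1,2,3$. By the Cobordism Hypothesis \cite{l}, an extension to points is generated by a fully dualizable object, whose center is the braided category on the circle. A fusion category can play this role only if that braided category is trivial in the Witt group $W$. Freed, Scheimbauer and Teleman \cite{fst} lifted the restriction by enlarging the $3$-category $\fus$ of fusion categories. We reprove their main theorem, \cite[Theorem~1]{fst}. We do not treat its fermionic variant.

\para{The enlarged category.}\label{results}
The theorem provides a symmetric monoidal $3$-category $\EF$, characterized by a universal property and satisfying the following.
\begin{enumerate}[label=(\roman*)]\itemsep0ex
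\item Objects have duals, and $1$- and $2$-morphisms have both adjoints.
\item $\EF=\bigoplus_{\tw\in\tW}\fus_\tw$ is graded by an abelian extension $\bmu_6\rightarrowtail\tW\twoheadrightarrow W$.
\item Morphisms between different summands vanish.
\item The neutral summand $\fus_1$ is $\fus$, and every summand is an invertible $\fus$-module.
\item If $T$ represents the Witt class of $\tw$, then $\fus_\tw$ is equivalent to the $3$-category $\fus_T$ of fusion categories over $T$.
\item For $\zeta=\exp(2\pi ik/6)\in\bmu_6$, the module $\fus_\zeta$ is free on an invertible object $U^{\otimes k}$, its only one up to isomorphism.
\item These six objects give all the invertible framed theories with values in $\EF$. Each descends uniquely to oriented manifolds with $p_1$-structure.
\end{enumerate}

\para{The method.}
The modules $\fus_T$ form a spectrum $P$ with $\pi_0P=W$. The proof in \cite{fst} maps a Moore spectrum to $P$, forms a crossed product, and descends it along the Hurewicz map after extending $W$ to kill a $k$-invariant. The universal functor is then built on each summand by a separate argument with field theories, and (vii) is read off from a table of bordism groups.

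We instead \emph{define}
\[
\tW:=[H\bZ,P].
\]
This group comes with a tautological map $H\tW\to P$, whose Thom algebra is $\EF$; nothing has to be descended. A symmetric monoidal functor out of a Thom algebra is a null-homotopy, so the universal functor and all its coherences appear at once. Field theory enters through one observation, Proposition~\ref{key}: extending a simple $1/2/3$-theory to points is the same as null-homotoping one map out of $H\bZ$. No bordism group is computed.

\para{Commentary.}\label{comm}
Three phrases in the universal property need a precise meaning.

\emph{Finite colimits.} This cannot mean all of them, since $\fus$ and $\EF$ lack some.\footnote{If two copies of $\id_\one$ had a coequalizer $C$, then $\Hom(C,\one)$ would consist of finite semi-simple categories with an autoequivalence. It would have infinitely many simple objects, which no Hom $2$-category in $\EF$ does.} We ask only for direct sums and relative tensor products over braided fusion categories, which are the colimits used in \cite{fst}. As usual for linear higher categories, morphisms are assumed to have direct sums and split idempotents.

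\emph{Unique extension.} An extension of a theory includes an identification of its $1/2/3$-part with the given one. For a target which contains $\fus$ fully, it is equivalent to ask only that the point generator be unique up to isomorphism. For other targets, that weaker hypothesis would make the theorem false (Remark~\ref{weak}).

\emph{Initial.} The symmetric monoidal functor out of $\EF$ is unique up to $\fus$-linear isomorphism. This is the uniqueness argued in \cite{fst}, and it characterizes $\EF$. The isomorphism cannot in general be made monoidal (Remark~\ref{ambig}).

\para{Related prior work.}
The theorem, the choice of summands $\fus_T$, and the role of the groups \eqref{em} are due to \cite{fst}, which builds on Walker's relative description of Reshetikhin--Turaev theories. Maps from $H\bZ$ to a Picard spectrum are studied by Carmeli \cite{c}. Their use in graded extensions is familiar from Lawson \cite{law} and from higher Kummer theory \cite{csy}. The mapping property of Thom algebras is that of Antol\'in-Camarena and Barthel \cite{acb}. Lemma~\ref{center} is a relative of the Freed--Teleman theorem on gapped boundaries \cite{ft}; its proof adapts the Schur lemma of \cite{dr} and the condensations of \cite{gjf}. Johnson-Freyd and Reutter have announced universal targets in all dimensions, which we do not use.

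\para{Summary.}
Section~\ref{construct} constructs $\EF$ and checks (i)--(vii). Section~\ref{universal} proves the universal property. Appendix~\ref{background} states the facts we quote about fusion categories and enriched categories. Like \cite{fst}, we assume the Cobordism Hypothesis.

\subsection*{Notation and abbreviations.}
\begin{itemize}\itemsep0ex
\item $\vect$ = finite-dimensional complex vector spaces; $\cats$ = finite semi-simple categories.
\item Fusion categories may have a decomposable unit. A BFC is a braided fusion category with simple unit.
\item $\Omega\cC=\End(\one)$, and $Z(x)=\End(\id_x)$ is the center of an object $x$.
\item $\GL\cC$ is the connective spectrum of invertible objects of $\cC$, also written $\pic\cC$ for categories of modules.
\item $\Bord$ is the framed bordism $(\infty,3)$-category. A \emph{$1/2/3$-theory} is a symmetric monoidal functor $\Omega\Bord\to\cats$.
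\end{itemize}

\section{Main result: the construction}\label{construct}

Call a symmetric monoidal linear $3$-category $\bT$ \emph{admissible} if
\begin{enumerate}[label=(\alph*)]\itemsep0ex
\item it has finite colimits, preserved by the tensor product in each variable;
\item it comes with a symmetric monoidal functor $\Phi:\fus\to\bT$ preserving them;
\item for every $1/2/3$-theory $\cS$, there is a theory $\cT:\Bord\to\bT$ with an isomorphism $\Omega\cT\simeq\Phi\circ\cS$, and this \emph{extension} is unique up to isomorphism.
\end{enumerate}

\begin{maintheorem}\label{main}
There is an admissible $3$-category $\EF$ with properties (i)--(vii) of \S\ref{results}. For every admissible $\bT$, the functor $\Phi$ extends to a symmetric monoidal functor $\EF\to\bT$ preserving finite colimits. Any two such functors are isomorphic as $\fus$-linear functors.
\end{maintheorem}

We work in the symmetric monoidal $\infty$-category $\bK$ of linear $3$-categories with finite colimits (Appendix~\ref{background}). Its unit is $\fus$, and its commutative algebras are the categories satisfying (a) and (b). The object $\fus_T\in\bK$ is freely generated by one object with an action of $T$. We need two standard tools.

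\para{Strict elements.}
For a spectrum $Q$, put $\sigma_kQ:=[\Sigma^kH\bZ,Q]$. For an abelian group $G$, the spectrum $HG$ is the cofiber of a map between sums of copies of $H\bZ$. This gives the universal coefficient sequence
\begin{equation}\label{uct}
0\to\Ext(G,\sigma_{k+1}Q)\to[\Sigma^kHG,Q]\to\Hom(G,\sigma_kQ)\to0,
\end{equation}
whose second map restricts along the elements $g:H\bZ\to HG$. The stable homology of $K(\bZ,n)$ in degrees $2,3,4,5$ is $\bZ/2,\,0,\,\bZ/6,\,0$ \cite{em}, so that
\begin{equation}\label{em}
[H\bZ,\Sigma^jH\bC^\times]\cong\bmu_2,\ 0,\ \bmu_6,\ 0\qquad\text{for } j=2,\ 3,\ 4,\ 5.
\end{equation}

\para{Thom algebras.}\label{thom}
A map $f:HG\to\pic\bK$ is the same as a symmetric monoidal functor from the discrete group $G$ to $\bK$. Its colimit
\[
M(f)=\bigoplus\nolimits_{g\in G}f(g)
\]
is a commutative algebra. For another commutative algebra $\bT$, let $P_\bT$ be the Picard spectrum of $\bT$-modules in $\bK$, and $f_\bT:HG\to P_\bT$ the base change of $f$. Then, naturally in $G$,
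\begin{equation}\label{thomprop}
\{\text{algebra maps } M(f)\to\bT\}\simeq\{\text{null-homotopies of } f_\bT\}.
\end{equation}
Indeed, an algebra map out of the colimit is a symmetric monoidal cocone \cite[\S2]{acb}. By base change, this is a monoidal transformation from $f_\bT$ to the unit functor. Any monoidal transformation between symmetric monoidal functors out of a group is invertible, which gives \eqref{thomprop}. The isomorphism classes of algebra maps, if there are any, form a torsor over $[\Sigma HG,P_\bT]=[HG,\GL\bT]$.

\begin{proof}[Proof of Theorem~\ref{main}: properties (i)--(vii)]
\emph{The spectrum $P$.} Let $T$ range over non-degenerate BFCs. By \eqref{free} and (F3), the class of $\fus_T$ in $\bK$ is multiplicative in $T$ and trivial on Drinfeld centers. It therefore defines a homomorphism $W\to\pi_0\pic\bK$. This is injective, because an equivalence $\fus_T\simeq\fus$ takes the generator to a fusion category with center $T$. Let $P\subset\pic\bK$ be the union of the components in the image.

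An invertible fusion category has trivial center, so it is Morita trivial by (F4). The invertible objects of $\cats$ and $\vect$ are also trivial. Hence $\GL\fus=\Sigma^3H\bC^\times$, and we have a fibration
\[
\Sigma^4H\bC^\times\to P\to HW.
\]

\emph{The category.} Put $\tW:=\sigma_0P$, written multiplicatively. Mapping $H\bZ$ into the fibration and using \eqref{em}, we find
\[
\bmu_6\rightarrowtail\tW\twoheadrightarrow W,\qquad\sigma_1P=0.
\]
By \eqref{uct}, $[H\tW,P]=\Hom(\tW,\tW)$. Let $m:H\tW\to P$ correspond to the identity, so that the restriction of $m$ along $\tw:H\bZ\to H\tW$ is $\tw$ itself. Define
\begin{equation}\label{def}
\EF:=M(m),\qquad\fus_\tw:=m(\tw).
\end{equation}
Properties (ii)--(v) hold by construction.

\emph{Duals.} Adjoints exist in each summand, by (F2). For $X\in\fus_\tw$, the functor $\fus\to\fus_\tw$ selecting $X$ has a right adjoint in $\bK$, again by (F2). Tensor this adjunction with $\EF$, and use the multiplication $\EF\otimes\fus_\tw\simeq\EF$. We find that $-\otimes X$ has an $\EF$-linear right adjoint, which means that $X$ is dualizable. This proves (i).

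\emph{Units.} An invertible object has center $\vect$, so it lies in a single summand. An object of $\fus_\tw$ is invertible exactly when the functor $\fus\to\fus_\tw$ selecting it is an equivalence. Such an equivalence exists precisely for $\tw\in\bmu_6$, and it is unique up to isomorphism because $\pi_1P=0$. This proves (vi), with $U$ the unit of degree $\exp(2\pi i/6)$. The Cobordism Hypothesis then gives the first half of (vii).

For the second half, let $B$ be the homotopy fiber of $p_1:B\SO_3\to K(\bZ,4)$. Theories on oriented $p_1$-manifolds are sections of a bundle over $B$ whose fiber is the space of objects of $\EF$ \cite[Theorem~2.4.18]{l}. Now $B$ is simply connected, and the component of $U^{\otimes k}$ is a $K(\bC^\times,3)$. Existence and uniqueness of a section through $U^{\otimes k}$ are thus controlled by $H^4(B;\bC^\times)$ and $H^3(B;\bC^\times)$. Consider the Serre exact sequence
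\[
0=H_4K(\bZ,3)\to H_4B\to H_4B\SO_3\xrightarrow{\ p_1\ }\bZ\to H_3B\to H_3B\SO_3 .
\]
Since $H^*(B\SO_3;\bZ)=\bZ[W_3,p_1]/(2W_3)$, the middle arrow is bijective and the last group is zero. So $H_3B=H_4B=0$, and both obstruction groups vanish.
\end{proof}

\section{Main result: universality}\label{universal}

We attach to each $1/2/3$-theory an algebra in $\bK$ which corepresents its extensions, and we recognize this as a Thom algebra. Theorem~\ref{main} then follows from \eqref{uct}.

\para{Centers.}
Let $\cC$ be a symmetric monoidal linear $3$-category with $\Omega\cC=\cats$. Its free cocompletion $\overline\cC\in\bK$ contains both $\cC$ and $\fus$ as full subcategories. Let $x\in\cC$ be $3$-dualizable, with coevaluation $c:\one\to x\otimes x^\vee$, and let $c^R$ be the right adjoint of $c$. Then
\begin{equation}\label{circle}
Z(x)\simeq\End(c)\simeq\Hom_\cats(\vect,c^Rc).
\end{equation}
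It follows that $Z(x)$ is finite semi-simple, and that $Z(x)\boxtimes Z(x')\simeq Z(x\otimes x')$. Also, symmetric monoidal linear functors between such categories $\cC$ induce equivalences on these centers. Call $x$ \emph{simple} if the unit of $Z(x)$ is simple. Duals and tensor products of simple objects are simple.

\begin{lemma}\label{center}
If $x$ is simple, then $T:=Z(x)$ is a non-degenerate BFC, and $\End(x)\simeq\Mod T$. In $\overline\cC$, the object $y:=x\otimes x^\vee$ is isomorphic to the fusion category $T\in\fus$.
\end{lemma}

\begin{proof}
Let $\epsilon:cc^R\to\id_y$ be the counit, and $\epsilon^R$ its right adjoint. Under \eqref{circle}, the product of $T$ is the multiplication $c^R\epsilon c$ of the monad $c^Rc$. Its right adjoint $c^R\epsilon^Rc$ is an adjoint of bimodule functors, since the two actions of the monad involve only the outer factors. By (F5), $T$ is rigid, and so a BFC.

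The counit $\epsilon\epsilon^R\to\one$ is a morphism in $Z(y)$, which is semi-simple with simple unit. If it vanished, the triangle identities would give $\epsilon=0$, then $c=0$, and then $x=0$. It therefore has a section, which makes $\id_y$ a retract of $cc^R$. Consequently, every $h:z\to y$ is a retract of $c\circ(c^Rh)$.

Composition with $c$ defines a functor, natural in $z\in\cC$,
\begin{equation}\label{comp}
\Mod T\otimes\Hom(z,\one)\to\Hom(z,y).
\end{equation}
We have just seen that its image generates the target. On the generators $g,g':z\to\one$ of the source, it is the functor
\[
\Hom_\cats(\vect,c^Rc)\boxtimes\Hom(g,g')\to\Hom(g,c^Rc\,g')\simeq\Hom(cg,cg').
\]
This is an equivalence, because $c^Rc\in\cats$ is a finite sum of copies of $\vect$. So \eqref{comp} is an equivalence, and it identifies the presheaf of $y$ with that of $T\in\fus$. Taking $z=\one$ gives $\End(x)\simeq\Hom(\one,y)\simeq\Mod T$.

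Finally, $T\boxtimes Z(x^\vee)\simeq Z(y)$ is now the Drinfeld center of a fusion category with simple unit. It is non-degenerate by (F4), and hence so is its factor $T$.
\end{proof}

\para{Bordisms with coefficients.}
Let $\cB$ be $\Bord$ with its Hom $2$-categories linearized, and put $R:=\Omega\cB$. A $1/2/3$-theory $\cS$ is a map of commutative algebras $R\to\cats$. Writing $\mathrm{B}$ for the one-object delooping, form the pushout of symmetric monoidal linear $3$-categories, and its cocompletion:
\[
\cC_\cS:=\mathrm{B}\cats\otimes_{\mathrm{B}R}\cB,\qquad A_\cS:=\overline{\cC_\cS}.
\]
By their universal properties,
\begin{equation}\label{corep}
\{\text{algebra maps } A_\cS\to\bT\}\simeq\{\text{extensions of $\cS$ to $\bT$}\}.
\end{equation}
The bar construction which computes the pushout does not change objects, so it is realized on each Hom separately (\S\ref{three}). Thus $\cC_\cS$ has the objects of $\Bord$, and its Hom $2$-categories are $\cats\otimes_R\cB(a,b)$. In particular, $\Omega\cC_\cS=\cats$. Let $x\in\cC_\cS$ be the positive point, and call $\cS$ \emph{simple} if $x$ is.

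\begin{proposition}\label{key}
For simple $\cS$, there is a class $w(\cS)\in\tW=[H\bZ,P]$ with $A_\cS\simeq M(w(\cS))$. If $\cS$ is generated by a simple object $X\in\fus_\tw\subset\EF$, then $w(\cS)=\tw$. In particular, every class occurs.
\end{proposition}

\begin{proof}
The signed count of points gives a multiplicative decomposition $A_\cS=\bigoplus_{n\in\bZ}A_n$ into full subcategories. This makes $n\mapsto A_n$ a lax symmetric monoidal functor with colimit $A_\cS$.

Let $x_n$ be $x^{\otimes n}$ for $n\ge0$, and $(x^\vee)^{\otimes(-n)}$ for $n<0$. Every object of degree $n$ in $\cC_\cS$ has the form $y^{\otimes k}\otimes x_n$, and $y\in\fus$ by Lemma~\ref{center}. So $A_n$ is the cocompletion of the single object $x_n$. Applying the lemma to $x_n$ gives
\[
A_n\simeq\fus_{Z(x_n)}\in P.
\]
The product $A_n\otimes A_k\to A_{n+k}$ is an equivalence when $nk\ge0$, because centers are multiplicative. For $(n,k)=(1,-1)$, it is the equivalence $\fus_{Z(y)}\to\fus$ of (F3). The other cases follow by associativity. Our functor is therefore strongly monoidal, and defines $w(\cS):H\bZ\to P$.

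If $X\in\fus_\tw$ generates $\cS$, the resulting map $A_\cS\to\EF$ takes $A_n$ into $\fus_{\tw^n}$. It is then a monoidal transformation from $w(\cS)$ to the restriction of $m$ along $\tw$. Such a transformation is invertible, so $w(\cS)=\tw$. Finally, the generator of $\fus_T\simeq\fus_\tw$ is a simple object.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: the universal property]
Let $\bT$ satisfy (a) and (b). By \eqref{thomprop}, \eqref{corep} and Proposition~\ref{key}, condition (c) for simple theories says exactly that
\begin{equation}\label{star}
\sigma_0P\to\sigma_0P_\bT\ \text{ is zero},\qquad\text{and}\qquad\sigma_1P_\bT=0.
\end{equation}
The first condition is the existence of extensions, and the second is their uniqueness.

\emph{The functor.} Let $\bT$ be admissible. By the second condition and \eqref{uct}, the group $[H\tW,P_\bT]$ embeds in $\Hom(\tW,\sigma_0P_\bT)$. By the first, $m_\bT$ goes to zero there. So $m_\bT$ is null, and \eqref{thomprop} gives a symmetric monoidal functor $\EF\to\bT$.

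\emph{Its uniqueness.} Since $\sigma_1P_\bT=0$, any two such functors become isomorphic on each $M(\tw)\to\EF$. In degree one, this is an isomorphism of their restrictions to $\fus_\tw$. As $\EF$ is the coproduct of the $\fus_\tw$, the two functors are isomorphic in $\bK$, that is, $\fus$-linearly.

\emph{Admissibility of $\EF$.} The identity functor gives a null-homotopy of $m_{\EF}$, and so the first half of \eqref{star}. An element of $\sigma_1P_{\EF}$ is a map $\lambda:H\bZ\to\GL\EF$. Composing it with the signed count $\Bord\to\bZ$ shows that $\lambda(1)$ generates the trivial $1/2/3$-theory. By Proposition~\ref{key}, $\lambda(1)$ has the same degree as $\one$. So $\lambda$ factors through $\GL\fus=\Sigma^3H\bC^\times$, and it is null by \eqref{em}. This proves (c) for simple theories.

For general $\cS$, the minimal idempotents of the unit of $Z(x)$ split $x\in A_\cS$ into simple summands $x_i$. These are $3$-dualizable, since the duality data of $x$ split into blocks. Let $\cS_i$ be their $1/2/3$-theories. The map $r:\bigotimes_iA_{\cS_i}\to A_\cS$ is an equivalence on $\Omega$, and takes the sum of the positive points to $x$. By the Cobordism Hypothesis, that sum generates an extension of $\cS$ which $r$ carries to the tautological one. So $r$ has a section, by \eqref{corep}. The space of extensions of $\cS$ is then a retract of the product of those of the $\cS_i$. For the target $\EF$, it is therefore non-empty and connected.
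\end{proof}

\begin{remark}[Monoidal ambiguity]\label{ambig}
For admissible $\bT$, \eqref{uct} shows that the symmetric monoidal functors $\EF\to\bT$ form, up to monoidal isomorphism, a torsor over $\Ext(\tW,\sigma_2P_\bT)$. For $\bT=\EF$, \eqref{em} identifies this group with $\Ext(\tW,\bmu_2)$. That surjects onto $\Ext(\bmu_6,\bmu_2)\neq0$, so $\EF$ has a non-trivial symmetric monoidal automorphism $\beta$ under $\fus$.

Any other admissible category with the mapping property of Theorem~\ref{main} is equivalent to $\EF$: there are functors both ways, whose composites are linearly isomorphic to the identities. Because of $\beta$, no admissible category is initial in the stricter, monoidal sense.
\end{remark}

\begin{remark}[Uniqueness of point generators]\label{weak}
Suppose that $\Phi$ is fully faithful, and that $\one$ is the only point generator of the trivial theory. The argument with $\lambda$ above then gives $\sigma_1P_\bT=0$. So for targets containing $\fus$, uniqueness of the point generator is equivalent to the uniqueness in (c).

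This fails for general $\Phi$. Let $\bT$ be the homotopy equalizer of $\beta$ and $\id_{\EF}$. A symmetric monoidal functor $\EF\to\bT$ under $\fus$ would give an endomorphism $f$ of $\EF$ with $\beta f\simeq f$. This is impossible, since $f$ is an equivalence. An extension of $\cS$ to $\bT$ is an extension $e$ to $\EF$ with an isomorphism $\beta e\simeq e$, and one exists by (c). Two such isomorphisms differ by an automorphism of $e$. On each simple summand, that is a loop in $\Map(H\bZ,\GL\EF)$, which acts on the point generator through $\pi_1\GL\EF=0$. Thus point generators in $\bT$ exist and are unique up to isomorphism, yet $\bT$ receives no functor from $\EF$.
\end{remark}

\appendix
\section{Linear $3$-categories}\label{background}

We state the results quoted above. None of them involves $\tW$ or a tensor product on $\EF$.

\para{Adjoining colimits.}\label{heine}
Fix a presentably symmetric monoidal $\infty$-category and a set of weights. The small enriched categories with colimits of those weights, and the functors preserving them, form a presentably symmetric monoidal $\infty$-category. The forgetful functor has a symmetric monoidal left adjoint $\cC\mapsto\overline\cC$, where $\overline\cC$ is the closure of $\cC$ under those colimits in its enriched presheaf category \cite{h}. This construction preserves full inclusions.

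\para{Two-categories.}
Let $\cV$ consist of the Cauchy complete linear $2$-categories \cite{dr,d1}: those with direct sums and split idempotents at both levels. By \S\ref{heine}, it is presentably symmetric monoidal; its unit is $\cats$. An object $b$ is a \emph{retract} of $a$ if there are $f:a\to b$ and $g:b\to a$ with $\id_b$ a summand of $fg$. A full subcategory \emph{generates} if every object is a retract of a finite sum of its objects. A functor in $\cV$ is an equivalence if it is fully faithful on generators and its image generates. \emph{Linearization} is the symmetric monoidal left adjoint of the forgetful functor from $\cV$ to $(\infty,2)$-categories.

\para{Fusion categories.}
For a fusion category $F$, the $2$-category $\Mod F$ of finite semi-simple modules is the Cauchy completion of $\mathrm{B}F$. This identifies $\fus$ with the full symmetric monoidal subcategory of finite semi-simple $2$-categories in $\cV$ \cite{dr,d1,d2}. For braided $T$, it identifies $\fus_T$ with the $(\Mod T)$-modules in $\fus$ \cite{d3,d4}. We use the following.
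\begin{enumerate}[label=(F\arabic*)]\itemsep0ex
\item $\fus\subset\cV$ is closed under relative tensor products over braided fusion categories. These are the compositions in the Morita $4$-category of \cite{bjs}.
\item The $1$- and $2$-morphisms of $\fus_T$ have both adjoints. For $X\in\fus_T$, the functor $-\boxtimes X:\fus\to\fus_T$ has a right adjoint of the form $-\boxtimes_TX'$. Both statements express that this $4$-category has duals \cite{bjs}.
\item For an indecomposable fusion category $F$, the functor $-\boxtimes_{Z(F)}F:\fus_{Z(F)}\to\fus$ is an equivalence. This is the invertibility of Witt equivalences \cite[Theorem~2.18]{jmpp}.
\item Such an $F$ is Morita equivalent to one with simple unit. In that case, $Z(F)$ is non-degenerate, of Frobenius--Perron dimension $\mathrm{FPdim}(F)^2$. Non-degenerate BFCs modulo these centers form the group $W$ \cite{egno,dmno}.
\item A finite semi-simple monoidal category is rigid if its multiplication has a right adjoint as a bimodule functor \cite{bjs}.
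\end{enumerate}

\para{Three-categories.}\label{three}
A \emph{linear $3$-category} is a $\cV$-enriched $\infty$-category. Their tensor product preserves colimits in each variable. For a fixed space of objects, geometric realizations are computed on each Hom \cite{gh,rz}.

\emph{Finite colimits} are the finite direct sums and the weighted colimits $F\boxtimes_Tx$. Here $T$ is a finite sum of BFCs, acting on $x$ by a braided functor $T\to Z(x)$, and $F\in\fus_T$. The case $T=\vect^{\oplus k}$ splits off direct summands of $x$. We let $\bK$ be the category given by \S\ref{heine} for these weights. Presheaves on $\mathrm{B}\Mod T$ are $(\Mod T)$-modules in $\cV$, so (F1) gives
\begin{equation}\label{free}
\overline{\mathrm{B}\Mod T}=\fus_T,\qquad\text{and hence}\qquad\fus_T\otimes\fus_{T'}\simeq\fus_{T\boxtimes T'}.
\end{equation}
In particular, $\fus$ is the unit of $\bK$, and the objects of $\bK$ are $\fus$-modules. Presheaves on a disjoint union are families of presheaves. A coproduct of free cocompletions in $\bK$ therefore consists of finitely supported families, with componentwise morphisms. This is the direct sum in \eqref{def}.

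\begin{thebibliography}{JMPP}
\small\itemsep0ex
\bibitem[AB]{acb} O.~Antol\'in-Camarena and T.~Barthel, \emph{A simple universal property of Thom ring spectra}, J.~Topology 12 (2019); arXiv:1411.7988.
\bibitem[BJS]{bjs} A.~Brochier, D.~Jordan and N.~Snyder, \emph{On dualizability of braided tensor categories}, Compositio Math.\ 157 (2021); arXiv:1804.07538.
\bibitem[C]{c} S.~Carmeli, \emph{On the strict Picard spectrum of commutative ring spectra}, arXiv:2208.03073.
\bibitem[CSY]{csy} S.~Carmeli, T.~Schlank and L.~Yanovski, \emph{Chromatic cyclotomic extensions}, arXiv:2103.02471.
\bibitem[DMNO]{dmno} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J.~Reine Angew.\ Math.\ 677 (2013).
\bibitem[D1]{d1} T.~D\'ecoppet, \emph{Multifusion categories and finite semisimple 2-categories}, J.~Pure Appl.\ Algebra 226 (2022).
\bibitem[D2]{d2} T.~D\'ecoppet, \emph{The 2-Deligne tensor product}, Kyoto J.~Math.\ 64 (2024).
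\bibitem[D3]{d3} T.~D\'ecoppet, \emph{The Morita theory of fusion 2-categories}, Higher Structures 7 (2023); arXiv:2208.08722.
\bibitem[D4]{d4} T.~D\'ecoppet, \emph{Rigid and separable algebras in fusion 2-categories}, Adv.\ Math.\ 419 (2023).
\bibitem[DR]{dr} C.~Douglas and D.~Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.
\bibitem[EM]{em} S.~Eilenberg and S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann.\ of Math.\ 60 (1954).
\bibitem[EGNO]{egno} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math.\ Surveys Monogr.\ 205, AMS, 2015.
\bibitem[FST]{fst} D.~S.~Freed, C.~I.~Scheimbauer and C.~Teleman, \emph{Fully local Reshetikhin--Turaev theories}, arXiv:2601.05518.
\bibitem[FT]{ft} D.~S.~Freed and C.~Teleman, \emph{Gapped boundary theories in three dimensions}, Comm.\ Math.\ Phys.\ 388 (2021).
\bibitem[GJ]{gjf} D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.
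\bibitem[GH]{gh} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv.\ Math.\ 279 (2015).
\bibitem[H]{h} H.~Heine, \emph{The higher algebra of weighted colimits}, arXiv:2406.08925.
\bibitem[JMPP]{jmpp} C.~Jones, S.~Morrison, D.~Penneys and J.~Plavnik, \emph{Extension theory for braided-enriched fusion categories}, arXiv:1910.03178.
\bibitem[La]{law} T.~Lawson, \emph{Adjoining roots in homotopy theory}, arXiv:2002.01997.
\bibitem[Lu]{l} J.~Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008.
\bibitem[RT]{rt} N.~Reshetikhin and V.~Turaev, \emph{Invariants of 3-manifolds via link polynomials and quantum groups}, Invent.\ Math.\ 103 (1991).
\bibitem[RZ]{rz} D.~Reutter and M.~Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.
\end{thebibliography}

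\end{document}
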